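\documentclass{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newproof{pf}{Proof}
\newproof{potA}{Proof of Theorem \ref{cubicthm}}
\newproof{potB}{Proof of Theorem \ref{globalthm}}

\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sprec}{\mathrel{\prec\!\!\prec}}

\begin{document}
\begin{frontmatter}

\title{A short proof of global convergence in monotone systems
arising from chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of Banaji and Mierczy\'nski: if a
strongly monotone system on a cone has an increasing linear first
integral and no nonzero limit points on the boundary, then each level
set is attracted to a single equilibrium. The proof consists of
maximising the integral over the common lower bounds of two limit
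sets. The accompanying results on chemical reaction networks are also
given short, self-contained proofs.
\end{abstract}

\begin{keyword}
Global attractivity; monotone dynamical systems; first integral;
chemical reactions; cubic cones
\end{keyword}

\end{frontmatter}

\section{Introduction}

Reaction rates in a chemical reaction network (CRN) are seldom known
accurately, so it is useful to be able to read long-term behaviour
from the structure of the network. Banaji and Mierczy\'nski \cite{BM}
found a class of CRNs in which, under weak assumptions on the rates,
all orbits in a stoichiometry class approach the same equilibrium.
Their work rests on a convergence theorem for strongly monotone
systems with an increasing linear first integral. The purpose of this
paper is to give a much simpler proof of that theorem, under the same
hypotheses.

Two approaches to such results are available for general order cones.
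The one in \cite{BM} goes back to \cite{mierczynski} and was continued
in \cite{donnell}. Equilibria are obtained from a fixed point theorem
and shown to form a totally ordered continuous curve. The curve is
used to define a Liapunov function, and an invariance argument
completes the proof. For the details of these steps \cite{BM} relies
on a sequence of lemmas of Banaji and Angeli \cite{BA}. The second
approach is by contraction, and originates in the Finsler structures
described in \cite{mierczynskinote}. Duvall, Al-Radhawi, Jatkar and
Sontag \cite{duvall} construct a norm from a cross-section of the
cone, show that nearby orbits approach each other by comparing them
with a common lower bound, and chain the resulting estimates along
line segments. Convergence is then deduced from weak contractivity and
compactness. Their results cover the networks of \cite{BM}, among
others.

The proof below needs no fixed point theorem, Liapunov function or
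contracting norm, and no prior information about equilibria. It adapts
two known arguments which require a lattice order. One is to follow
the orbit of the infimum or supremum of a limit set (see
\cite{jiang,dancer,leenheer}). The other, which is the closest
precedent, is Mierczy\'nski's proof in \cite{mierczynskinote} that a
level set cannot contain two equilibria: their supremum would move
strictly upwards, which the integral forbids. The cones in \cite{BM}
do not in general define lattices. The observation added here is that
a lower bound {\em which maximises the integral} can take the place of
the missing infimum. Applied to the union of two limit sets, this
gives existence, uniqueness and attractivity in one step.

Section~\ref{secconv} contains the whole proof of the convergence
theorem. The later sections reprove the results which connect it with
CRNs. Theorems~\ref{mainthm}, \ref{cubicthm}, \ref{globalthm} and
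\ref{familythm} below are Theorems~1, 7, 8 and 13 of \cite{BM}. Only
textbook facts about differential equations and convex cones are
assumed.

\section{The convergence theorem}
\label{secconv}

{\bf Notation.} A cone is {\bf proper} if it is closed, convex and
pointed and has nonempty interior. For a proper cone $K$ we write
$a \preceq b$, $a \prec b$ and $a \sprec b$ when $b-a$ lies in $K$,
$K\setminus\{0\}$ and $\interior K$ respectively. The dual cone is
denoted by $K^*$. A linear function $H$ is positive on
$K\setminus\{0\}$ exactly when $\nabla H \in \interior K^*$.

Fix proper cones $Y \subseteq K$ in $\R^n$, and suppose that
\begin{equation}
\label{eq1}
\dot x = F(x)
\end{equation}
generates a local semiflow $\phi$ on $Y$.

\subsection{The hypotheses}

The following will be called Conditions~1, 2 and 3.
\begin{enumerate}
\item
Let $x,y \in Y$ with $x \prec y$, and let $t>0$ be a time at which
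both orbits exist. Then $\phi_t(x) \prec \phi_t(y)$. If in addition
$x$ or $y$ lies in $\interior Y$, then $\phi_t(x) \sprec \phi_t(y)$.
\item
There is a linear function $H \colon \R^n \to \R$ with
$\nabla H \in \interior K^*$ and $\langle \nabla H, F(y)\rangle = 0$
for all $y \in Y$.
\item
No $\omega$-limit point of $\phi$ lies in $\partial Y\setminus\{0\}$.
\end{enumerate}

\subsection{Remarks on the hypotheses}

By Condition~2, $H$ is constant on orbits. It also has a positive
minimum $\delta$ on the unit vectors of $K$, so that
\begin{equation}
\label{coercive}
H(u) \geq \delta |u| \quad \mbox{for all } u \in K.
\end{equation}
Each level set $S_h = \{y \in Y \,|\, H(y)=h\}$, $h \geq 0$, is
therefore nonempty, compact and positively invariant. Hence orbits
exist for all $t \geq 0$, and for $x \in S_h$ the limit set
$\omega(x)$ is a nonempty compact subset of $S_h$ which attracts the
orbit of $x$ and satisfies $\phi_t(\omega(x)) = \omega(x)$.

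\subsection{The theorem and its proof}

\begin{thm}
\label{mainthm}
Let (\ref{eq1}) satisfy Conditions~1, 2 and 3, and let $h \geq 0$.
Then there is exactly one equilibrium in $S_h$, and every orbit in
$S_h$ converges to it.
\end{thm}

\begin{pf}
As $S_0=\{0\}$, we may assume $h>0$. Take any $x,y \in S_h$ and put
$\Omega = \omega(x) \cup \omega(y)$. By Condition~3,
$\Omega \subseteq \interior Y$. The set of lower bounds
\[
Z = \{z \in Y \,|\, z \preceq w \mbox{ for all } w \in \Omega\}
\]
is closed and contains $0$. It is bounded by (\ref{coercive}), since
$H \leq h$ on $Z$. Let $z$ maximise $H$ on $Z$.

Suppose $z \notin \Omega$. Then each $w \in \Omega$ satisfies
$z \prec w$, and so $\phi_1(z) \sprec \phi_1(w)$ by Condition~1. Since
$\phi_1(\Omega)=\Omega$, the compact set $\Omega - \phi_1(z)$ lies in
$\interior K$. For small $\varepsilon>0$ the point
$\phi_1(z)+\varepsilon x$ of $Y$ therefore belongs to $Z$. But
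\[
H(\phi_1(z)+\varepsilon x) = H(z) + \varepsilon h > H(z),
\]
a contradiction.

So $z \in \Omega$. For each $w \in \Omega$ we now have $w-z \in K$ and
$H(w-z)=0$, whence $w=z$. Thus $\omega(x)=\omega(y)=\{z\}$. As $x$ and
$y$ were arbitrary, all orbits in $S_h$ converge to the same point.
This point is an equilibrium because limit sets are invariant, and it
is the only one because an equilibrium is its own limit. \qquad \qed
\end{pf}

The next two remarks are not needed later.

{\bf Remark.} The attraction is uniform on $S_h$. Let $h>0$, let $e$
be the equilibrium and let $0<\varepsilon<1$. As $e \in \interior K$,
the points $x \in S_h$ with $x \succeq (1-\varepsilon)e$ form a
neighbourhood of $e$ in $S_h$. For such $x$, including $e$ itself,
Condition~1 and (\ref{coercive}) give
$|\phi_t(x)-\phi_t((1-\varepsilon)e)| \leq \varepsilon h/\delta$. So
$|\phi_t(x)-e| \leq 2\varepsilon h/\delta$ for all $t \geq 0$. Thus
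$e$ is stable in $S_h$, and uniformity follows by compactness.

{\bf Remark.} Linearity of $H$ is inessential. Let $H$ be any
continuous first integral on $Y$ such that $a \prec b$ implies
$H(a)<H(b)$, and let $x,y$ lie on one level set and have bounded
orbits defined for all $t \geq 0$. The set $Z$ is still compact, since
it lies in $K \cap (w-K)$ for any $w \in \Omega$. With time $1$
replaced by any $t>0$ for which $\phi_t(z)$ exists, the proof shows
that the two orbits converge to the same equilibrium. Condition~3 can
be dropped if $\phi$ is strongly monotone on all of $Y$. This recovers
the result of \cite{BA,BAadd} on convergence of bounded orbits.

\section{Background on networks and cones}
\label{secback}

In the rest of the paper $Y = \R^{n+1}_{\geq 0}$, and the system is
\begin{equation}
\label{crn}
\dot x = \Gamma v(x).
\end{equation}
The {\bf stoichiometric matrix} $\Gamma$ has size $(n+1)\times n$ and
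columns $\Gamma_1,\ldots,\Gamma_n$. The rate function $v$ is $C^1$ on
an open neighbourhood of $Y$, with Jacobian matrix $V(x)$. As in
\cite{BM}, $Y$ is assumed to be positively invariant. The nonempty
intersections of $Y$ with cosets of $\mathrm{Im}\,\Gamma$ are the
{\bf stoichiometry classes}.

\subsection{Matrices and digraphs}

For a matrix $M$, let $\mathcal{Q}_0(M)$ be the set of matrices each
of whose entries is a nonnegative multiple of the corresponding entry
of $M$. For an $n \times (n+1)$ matrix $W$, the digraph $G_{\Gamma,W}$
has a vertex $X_i$ for each row of $\Gamma$ and a vertex $R_k$ for
each column. It has an arc $X_i \to R_k$ when $\Gamma_{ik} \neq 0$,
and an arc $R_k \to X_i$ when $W_{ki} \neq 0$.

A square matrix $J$ is {\bf $K$-positive} if $JK \subseteq K$, and
{\bf $K$-quasipositive} if for each $y \in K$ we have
$Jy+\alpha y \in K$ for some $\alpha \in \R$. It is {\bf strictly
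$K$-quasipositive} if some $J+\alpha I$ is $K$-positive and maps no
face of $K$ into itself other than $\{0\}$ and $K$.

\subsection{Coordinates on cubic cones}
\label{seccubic}

Given $c \in \R^{n+1}$, let $\Lambda$ be the matrix with the $2^n$
columns
\[
\Lambda_b = c + \Gamma b, \qquad b \in \{0,1\}^n,
\]
and let $K$ be the convex cone which they generate. Suppose that
$c,\Gamma_1,\ldots,\Gamma_n$ is a basis of $\R^{n+1}$. Then $K$ is a
{\bf cubic cone} in the sense of \cite{BM}. Define linear coordinates
$H,\xi_1,\ldots,\xi_n$ by
\[
y = H(y)\,c + \sum_k \xi_k(y)\,\Gamma_k .
\]
The coordinates of $\Lambda_b$ are $(1,b)$, so $K$ is the cone over a
unit cube:
\begin{equation}
\label{cube}
K = \{y \,|\, 0 \leq \xi_k(y) \leq H(y) \mbox{ for all } k\}.
\end{equation}
In particular $K$ is proper, $H$ is positive on $K\setminus\{0\}$, and
each $\Lambda_b$ is an extremal vector of $K$. The boundary of $K$ is
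the union of the facets
\[
K_k^j = \{y \in K \,|\, \xi_k(y) = jH(y)\}, \qquad
k=1,\ldots,n, \quad j = 0,1,
\]
and $K_k^j$ is generated by the $\Lambda_b$ with $b_k=j$.

\section{Systems which preserve a cubic order}

\begin{thm}
\label{cubicthm}
Let $\Gamma$ in (\ref{crn}) have rank $n$, and let $c$, $\Lambda$ and
$K$ be as at the start of Section~\ref{seccubic}. Assume that:
\begin{enumerate}
\item[{\rm (A1)}]
$\Lambda P=I$ for some nonnegative matrix $P$.
\item[{\rm (A2)}]
All entries of $D\Lambda$ lie in $\{-1,0,1\}$ for some diagonal matrix
$D$ with positive diagonal.
\item[{\rm (A3)}]
$V(x) \in \mathcal{Q}_0(-\Gamma^{\mathrm T})$ for all $x \in Y$.
\item[{\rm (A4)}]
$G_{\Gamma,V(x)}$ is strongly connected for all $x \in \interior Y$.
\end{enumerate}
Then:
\begin{enumerate}
\item $Y \subseteq K$.
\item $c \notin \mathrm{Im}\,\Gamma$, $\interior K^* \neq \emptyset$,
and $K$ is pointed.
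\item Every $\Lambda_b$ is an extremal vector of $K$.
\item $\Gamma V(x)$ is $K$-quasipositive for $x \in Y$, and strictly
so for $x \in \interior Y$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{globalthm}
In the setting of Theorem~\ref{cubicthm}, suppose also that no
$\omega$-limit point lies in $\partial Y \setminus\{0\}$. Then
(\ref{crn}) has a linear first integral whose nonempty level sets in
$Y$ are the stoichiometry classes. Each of them contains exactly one
equilibrium, to which all of its orbits converge.
\end{thm}

Both theorems follow from one lemma. Its first part is the
quasipositivity calculation of \cite{BM}, written in the coordinates
above. Its second part verifies the usual criterion for strong
monotonicity (see \cite{hirschsmith}, and \cite{duvall} for its use
with CRNs), and replaces the appeal in \cite{BM} to the irreducibility
theorem of \cite{burbanks}.

\begin{lem}
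\label{keylem}
Let $K$ be a cubic cone satisfying {\rm (A2)}, and let
$W \in \mathcal{Q}_0(-\Gamma^{\mathrm T})$.
\begin{enumerate}
\item[{\rm (i)}]
$\Gamma W+\alpha I$ is $K$-positive whenever
$\alpha > \max_{b,k}|(W\Lambda_b)_k|$.
\item[{\rm (ii)}]
If $G_{\Gamma,W}$ is strongly connected and
$y \in \partial K\setminus\{0\}$, then there is a linear function
$\nu$, nonnegative on $K$, with $\nu(y)=0<\nu(\Gamma Wy)$.
\end{enumerate}
\end{lem}

\begin{pf}
Any $p,q \in \{-1,0,1\}$ satisfy $(q-p)p \leq 0 \leq (q-p)q$. Apply
this to the $i$th entries of $D\Lambda_b$ and $D(\Lambda_b+\Gamma_k)$,
where $b_k=0$, and take nonnegative combinations. This gives
\begin{equation}
\label{signs}
\Gamma_{ik}y_i \leq 0 \ \mbox{ for } y \in K_k^0, \qquad
\Gamma_{ik}y_i \geq 0 \ \mbox{ for } y \in K_k^1.
\end{equation}
Hence all terms of the sum $(Wy)_k = \sum_i W_{ki}y_i$ are nonnegative
on $K_k^0$, and all are nonpositive on $K_k^1$.

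(i) By these signs and the choice of $\alpha$, the point
$b' = b+\alpha^{-1}W\Lambda_b$ lies in $[0,1]^n$. So
$(\Gamma W+\alpha I)\Lambda_b = \alpha(c+\Gamma b') \in K$ for each
$b$.

(ii) Call $k$ {\em tight} if $y \in K_k^0 \cup K_k^1$. At least one
index is tight. It suffices to find a tight $k$ with $(Wy)_k \neq 0$,
for then we take $\nu=\xi_k$ if $y \in K_k^0$, or $\nu=H-\xi_k$ if
$y \in K_k^1$, and obtain $\nu(\Gamma Wy)=|(Wy)_k|>0$.

Suppose instead that $(Wy)_k=0$ for every tight $k$, and consider arcs
$R_k \to X_i \to R_l$ with $k$ tight. The terms of $(Wy)_k$ cannot
cancel, so $y_i=0$. If $l$ were not tight, then for small
$\varepsilon>0$ the points $y \pm \varepsilon\Gamma_l$ would lie in
the same facet $K_k^j$ as $y$, with $i$th entries
$\pm\varepsilon\Gamma_{il}$ of opposite signs. This contradicts
(\ref{signs}), because $W_{ki}\neq 0$ implies $\Gamma_{ik} \neq 0$. So
$l$ is tight. Following paths from a tight index, strong connectedness
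now gives $y_i=0$ for every $i$, contrary to $y \neq 0$. \qquad \qed
\end{pf}

\subsection{Proofs of Theorems~\ref{cubicthm} and \ref{globalthm}}

\begin{potA}
By (A1), $K$ contains the standard basis vectors, and hence contains
$Y$. So the $n+1$ vectors $c,\Gamma_1,\ldots,\Gamma_n$ span $\R^{n+1}$
and form a basis. Claims 2 and 3 follow from Section~\ref{seccubic}.

By Lemma~\ref{keylem}(i), $A=\Gamma V(x)+\alpha I$ is $K$-positive for
large $\alpha$. Now let $x \in \interior Y$, and let $y$ lie in the
relative interior of a face other than $\{0\}$ and $K$. The function
$\nu$ of Lemma~\ref{keylem}(ii) is nonnegative on this face and zero
at $y$, so it vanishes on the whole face. As $\nu(Ay)>0$, the face is
not invariant under $A$. \qquad \qed
\end{potA}

\begin{potB}
The cone $K$ is proper and contains $Y$. The coordinate $H$ is
positive on $K\setminus\{0\}$ and has kernel $\mathrm{Im}\,\Gamma$. So
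Condition~2 holds, orbits exist for all $t\geq 0$, and the sets $S_h$
are the stoichiometry classes. Condition~3 is assumed. To apply
Theorem~\ref{mainthm} it remains to check Condition~1, which we do by
the standard argument.

Let $x,y \in Y$ with $x \prec y$, and put $d(t)=\phi_t(y)-\phi_t(x)$.
Then
\[
\dot d = \Gamma W(t)\,d, \qquad
W(t)=\int_0^1 V\big(\phi_t(x)+\theta d(t)\big)\,\mathrm{d}\theta
\ \in\ \mathcal{Q}_0(-\Gamma^{\mathrm T}).
\]
On any interval $[0,T]$, Lemma~\ref{keylem}(i) gives a single $\alpha$
for which every $\Gamma W(t)+\alpha I$ is $K$-positive. The function
$u=\exp(\alpha t)\,d$ solves $\dot u=(\Gamma W(t)+\alpha I)u$, and the
Picard iterates for this equation, started from $u(0)$, stay in $K$.
So $d(t) \in K$. Also $d(t)\neq 0$, since $H(d(t))=H(d(0))>0$.

Suppose that $x$ or $y$ lies in $\interior Y$, and let $t>0$. The
time-$t$ map of a $C^1$ vector field is open, and here it maps $Y$
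into $Y$. So $\phi_t(x)$ or $\phi_t(y)$ lies in $\interior Y$. Each
entry of $V$ is continuous and does not change sign, so an entry which
is nonzero at that point is nonzero in $W(t)$. Hence $G_{\Gamma,W(t)}$
is strongly connected by (A4). If $d(t)\in\partial K$, then
Lemma~\ref{keylem}(ii) gives $\nu$ with
$\nu(d(t))=0<\nu(\dot d(t))$. Then $\nu(d(s))<0$ for $s$ slightly less
than $t$, contradicting $d(s) \in K$. Thus $d(t) \in \interior K$.
\qquad \qed
\end{potB}

\section{Application to a family of reaction networks}

For completeness we check the hypotheses for the family of networks in
\cite{BM}. For $n \geq 2$, the network $\mathcal{R}^{(n)}$ has
chemicals $X_0,\ldots,X_n$ and reactions
\[
X_0 \rightleftharpoons X_1+X_n, \qquad
X_1 \rightleftharpoons X_2 \rightleftharpoons \cdots
\rightleftharpoons X_n .
\]
We take the rates to be $C^1$ near $Y$, with the following properties.
Both are contained in Condition~K of \cite{BM}, and neither depends on
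the direction in which a reaction is written.
\begin{enumerate}
\item[(a)]
(A3) holds, and $V_{ki}(x) \neq 0$ whenever $\Gamma_{ik}\neq 0$ and
$x \in \interior Y$.
\item[(b)]
If $x \in Y$, $x_i=0$ and $\Gamma_{ik}\neq 0$, then
$\Gamma_{ik}v_k(x) \geq 0$. The inequality is strict if all chemicals
on the side of reaction $k$ opposite to $X_i$ are present.
\end{enumerate}
By (b), $\dot x_i \geq 0$ whenever $x_i=0$, so $Y$ is positively
invariant.

\begin{thm}
\label{familythm}
For rates satisfying {\rm (a)} and {\rm (b)}, every stoichiometry
class of $\mathcal{R}^{(n)}$ contains exactly one equilibrium, to
which all of its orbits converge.
\end{thm}

\begin{pf}
Let $e_0,\ldots,e_n$ be the standard basis. Take
$\Gamma_k=e_{k+1}-e_k$ for $1 \leq k<n$, $\Gamma_n=e_1+e_n-e_0$ and
$c=e_0-e_n$. The entries of $\Lambda_b$ are
\[
1-b_n, \qquad b_n-b_1, \qquad b_{k-1}-b_k \ \ (1<k<n), \qquad
b_{n-1}+b_n-1,
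\]
which gives (A2). For $1 \leq k \leq n$ the vector
$e_k=c+\Gamma_n+\sum_{l<k}\Gamma_l$ is a column of $\Lambda$, and
$e_0=c+e_n$ is a sum of two columns. This gives (A1), and shows that
$\Gamma$ has rank $n$. Since the network is connected, (a) gives (A3)
and (A4).

The boundary is handled by the siphon argument of \cite{petri,BM}. An
$\omega$-limit point $w$ lies on an orbit which stays in $Y$ in both
time directions, so $w_i=0$ implies $(\Gamma v(w))_i=0$. By (b), each
reaction involving a chemical absent at $w$ then has an absent
chemical on its other side. Thus if $X_0$ is absent, so is $X_1$ or
$X_n$. If any of $X_1,\ldots,X_n$ is absent, then all of them are, and
so is $X_0$. Hence $w \in \partial Y$ forces $w=0$, and
Theorem~\ref{globalthm} applies. \qquad \qed
\end{pf}

\section{Concluding remarks}

The proof of Theorem~\ref{mainthm} uses the integral to select a lower
bound which cannot be raised. Strong monotonicity would raise it
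nevertheless, unless the limit sets have collapsed to a point. No
smoothness of the flow and no lattice property of the order is
involved. The longer methods of \cite{BM,BA,duvall} retain their
interest, since they also supply a Liapunov function or a decreasing
distance between orbits. Neither is needed for global convergence.

\end{document}
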